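\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bV}{{\mathbf V}}
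\newcommand{\be}{{\mathbf e}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Kb}{{\overline K}}

\begin{document}

\title{Rationality of quiver Grassmannians of rigid representations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 16G20; Secondary 14E08, 14M15, 14D23}

\begin{abstract}
  We prove that every non-empty quiver Grassmannian of a rigid
  representation of a quiver is a rational variety, over any field of
  characteristic zero.  This is the birational consequence of the cell
  decomposition conjecture of Cerulli Irelli, Esposito, Franzen, and
  Reineke.  The same result holds for varieties of flags of
  subrepresentations.  For the proof we extend Schofield's rationality
  theorem for quiver moduli to iterated affine bundles with actions of
  non-reductive groups.  As an application, a non-empty intersection
  of Schubert varieties in a flag manifold of type A is irreducible
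  and rational whenever the defining flags have an open orbit.
\end{abstract}

\maketitle

\section{Introduction}

A quiver Grassmannian parametrizes the subrepresentations of a fixed
dimension vector in a representation of a quiver.  These varieties
appear in Schofield's work on general representations \cite{S92}, and
they have been studied intensively since Caldero, Chapoton, and Keller
expressed cluster variables in terms of their Euler characteristics
\cite{CC,CK}.  Every projective variety is a quiver Grassmannian
\cite{Re}.  However, the representations $M$ that correspond to cluster
monomials are {\em rigid}, which means that $\Ext^1(M,M)=0$, and their
Grassmannians are much more special.  They are smooth \cite{CR} and
have no odd cohomology \cite{Na,Qi}.

Cerulli Irelli, Esposito, Franzen, and Reineke proved that the
Grassmannians of a rigid representation are irreducible and that their
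Chow rings agree with their cohomology rings \cite{CEFR}.  They
conjectured that all of these varieties can be paved by affine spaces,
and they proved this for Dynkin and affine quivers.  Pavings have also
been constructed for generalized Kronecker quivers by Rupel and Weist
\cite{RW} and for certain representations of trees by Lorscheid
\cite{Lo}.  For varieties of flags of subrepresentations, Maksimau
proved that the odd cohomology vanishes in the rigid case \cite{Ma},
and pavings are known for Dynkin quivers \cite{Ma,Zh}.

A paving of an irreducible variety has an open cell, so the conjecture
predicts that the Grassmannians of a rigid representation are rational.
To our knowledge this has remained open for general wild quivers.  It is
easy to see that these varieties are stably rational (see
Remark~\ref{R:stable}), but stable rationality is a strictly weaker
property \cite{BCSS}.

Our main result, Theorem~\ref{T:main}, solves the rationality problem
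in characteristic zero.  For any quiver and any rigid representation
$M$ over a field $k$ of characteristic zero, every non-empty
Grassmannian or flag variety of subrepresentations of $M$ is rational
over $k$.  We do not construct pavings, and the conjecture of
\cite{CEFR} itself is not proved here.

The proof has two parts.  In the first we regard a subrepresentation as
an abstract representation $N$ together with a homomorphism $N \to M$.
The conditions on this homomorphism are linear, and rigidity implies
that they are independent.  The Grassmannian is therefore an open subset
of a vector bundle over a stack of representations.  This does not yet
give rationality.  The representation $N$ usually has moduli, the moduli
space need not carry a universal family even generically, and the
automorphism group of $N$ need not be reductive.  For flags one must
also work with filtered representations, which are representations of a
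quiver with relations.

The second part is a birational classification of the stacks obtained
from a product of general linear groups by repeatedly forming affine
bundles made from matrix blocks and extending the stabilizers by
unipotent groups (Theorem~\ref{T:class}).  The closest earlier result is
Schofield's birational classification of the moduli spaces of quivers
without relations \cite{S01}.  We follow \cite{S01} and the work of King
and Schofield \cite{KS} in combining the Euclidean algorithm with a
comparison of bundles on which scalars act with given weights, and we use
the language of gerbes as in Hoffmann's account \cite{Ho}.  Two of our
steps are generic versions of regularization and edge reduction from the
theory of matrix problems \cite{Dr,CB}.  The main observation is that the
first block that joins two different vertices, and is not removed by a
unipotent group, is independent of all earlier data.  It can therefore be
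reduced before them, which gives a short induction.

As a consequence we show that Schubert varieties in a flag manifold of
type A have an irreducible and rational intersection, if they meet and
the partial flags that define them have an open orbit.  The case of two
flags is the rationality of Richardson varieties.  We also show that our
theorem for Grassmannians extends to general representations that depend
on one parameter, and that it fails for two parameters.

Section~\ref{S:gerbes} contains the facts about gerbes that we need, and
the classification is proved in section~\ref{S:class}.  We apply it to
quiver flag varieties in section~\ref{S:flags}, and the two consequences
are derived in section~\ref{S:appl}.


\section{Affine bundles over gerbes} \label{S:gerbes}

\subsection{Definitions}

Throughout the paper $k$ is a field of characteristic zero.  Our
reference for algebraic stacks is \cite{LMB}.  By a {\em gerbe\/} we mean
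an algebraic stack $\cG$ that is a gerbe of finite type, with affine
automorphism groups, over a finitely generated extension field
$K = K(\cG)$ of $k$.  Then $\cG_\Kb$ is the classifying stack $B\Gamma$ of
a linear algebraic group $\Gamma$ over $\Kb$, which we call the {\em
stabilizer\/} of $\cG$.  Morphisms of gerbes are morphisms of stacks over
$k$.

Vector bundles on $\cG$ will be called {\em bundles}.  They form an
abelian category whose objects have finite length, and pullback along any
morphism of gerbes is exact.  A bundle $E$ gives a representation $E_\Kb$
of $\Gamma$, and $H^0(\cG,E) \otimes_K \Kb = (E_\Kb)^\Gamma$.  It follows
that $E$ is trivial if $\Gamma$ acts trivially on $E_\Kb$; this is the
no-name lemma of \cite{BK}.  It also follows that all short exact
sequences of bundles split if $\Gamma$ is reductive.

Let $\cX$ be an integral algebraic stack with affine automorphism groups,
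of finite type over a finitely generated extension of $k$.  A dense open
substack of $\cX$ is a gerbe over a variety \cite[Ch.~11]{LMB}.  Its
fiber over the generic point of this variety is the {\em generic gerbe\/}
$\cX_\eta$, which does not change when $\cX$ is replaced by a dense open
substack.  A dominant morphism $\cX \to \cY$ of finite type induces a
morphism $\cX_\eta \to \cY_\eta$, and $\cX_\eta$ is also the generic gerbe
of $\cX \times_\cY \cY_\eta$.  If $\cX = [X/G]$ for a linear algebraic
group $G$ acting on an irreducible variety $X$, then
$K(\cX_\eta) = k(X)^G$, and the stabilizer of $\cX_\eta$ is the stabilizer
of the generic point of $X$, up to extension of scalars.

We will use two kinds of morphisms.  If $\cT \to \cG$ is a torsor under a
bundle $E$, then we call $\cT_\eta \to \cG$ an {\em affine step\/} with
bundle $E$.  When $\cT = E$ is the trivial torsor we write
$\cG(E) = \cT_\eta$.  A morphism $u : \cG \to \cH$ of gerbes is a {\em
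unipotent step\/} if it induces an isomorphism $K(\cH) \cong K(\cG)$ and
is given over $\Kb$ by the projection $B\Gamma \to B(\Gamma/U)$, where $U$
is a normal unipotent subgroup of $\Gamma$.  A composition of unipotent
steps is a unipotent step.

\subsection{Removing unipotent groups}

The following proposition moves an affine step past a unipotent step.

\begin{prop} \label{P:dichotomy}
  Let $u : \cG \to \cH$ be a unipotent step, where $\cH$ has reductive
  stabilizer, and let $F$ be a simple bundle on $\cH$.  Let
  $\cG' \to \cG$ be an affine step with bundle $u^*F$.  Then the
  composition $\cG' \to \cH$ is either a unipotent step, or it factors as
  a unipotent step $\cG' \to \cH(F)$ followed by the projection to $\cH$.
\end{prop}

We first record two properties of unipotent steps.

\begin{lemma} \label{L:unip}
  Let $u : \cG \to \cH$ be a unipotent step.

  {\rm (a)} Pullback along $u$ gives a bijection between the isomorphism
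  classes of simple bundles on $\cH$ and on $\cG$.

  {\rm (b)} For any bundle $F$ on $\cH$, the projection
  $\cG(u^*F) \to \cH(F)$ is a unipotent step.
\end{lemma}
\begin{proof}
  The morphism $u$ makes $\cG$ a gerbe over $\cH$.  Therefore $u^*$
  identifies the bundles on $\cH$ with the bundles on $\cG$ on which $U$
  acts trivially, and this class is closed under passing to subbundles.
  If $E$ is any non-zero bundle on $\cG$, then $u^*u_*E \subset E$ is the
  subbundle of $U$-invariant vectors, which is non-zero because $U$ is
  unipotent.  Thus $U$ acts trivially on every simple bundle, and (a)
  follows.

  The total space of $u^*F$ is $\cG \times_\cH F$.  Its restriction
  $\cG \times_\cH \cH(F)$ is a gerbe over $\cH(F)$ whose relative
  automorphism groups are forms of $U$.  It is therefore a gerbe over the
  field $K(\cH(F))$, so it is equal to $\cG(u^*F)$.  This proves (b).
\end{proof}

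\begin{proof}[Proof of Proposition~\ref{P:dichotomy}]
  Set $E = u^*F$ and $K = K(\cG)$, and write $\cG' = \cT_\eta$ for an
  $E$-torsor $\cT$.  There is an exact sequence of bundles
  \[ 0 \to E \to \widetilde E \xrightarrow{\ \pi\ } \cO \to 0 \]
  such that $\cT = \pi^{-1}(1)$.  We have $\cT_\Kb = [T/\Gamma]$, where
  $T \subset \widetilde E_\Kb$ is an affine hyperplane.  Choose $t \in T$.
  Since $U$ acts trivially on $E_\Kb$, the map $g \mapsto g.t - t$ is a
  homomorphism $U \to E_\Kb$ that is independent of $t$.  Its image is a
  closed subgroup, and hence a linear subspace because the characteristic
  is zero.  This subspace is the annihilator of the $U$-invariant vectors
  in the dual of $\widetilde E_\Kb$.  It therefore comes from a subbundle
  $I \subset E$, namely the annihilator of $u^*u_*(\widetilde E^*)$.  The
  bundle $E$ is simple by Lemma~\ref{L:unip}(a), so $I = E$ or $I = 0$.

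  If $I = E$, then $U$ acts transitively on $T$, and
  $\cT_\Kb = B\Gamma_t$.  In this case $\cT$ is itself a gerbe over $K$, so
  $\cG' = \cT$.  The homomorphism $\Gamma_t \to \Gamma/U$ is surjective and
  its kernel is contained in $U$, which shows that $\cG' \to \cH$ is a
  unipotent step.

  If $I = 0$, then $U$ acts trivially on $\widetilde E$, so the exact
  sequence is a pullback from $\cH$.  It splits because the stabilizer of
  $\cH$ is reductive.  We obtain $\cG' \cong \cG(u^*F)$ over $\cG$, and
  Lemma~\ref{L:unip}(b) gives the required factorization.
\end{proof}

\subsection{Towers}

Let $\bV = (V_1,\dots,V_r)$ be a non-empty list of non-zero vector spaces
of finite dimension over $k$.  We set
\[ V = V_1 \oplus \dots \oplus V_r \ \ \text{ and } \ \
   G_\bV = \GL(V_1) \times \dots \times \GL(V_r) \,,
\]
and we let $\gcd(\bV)$ be the greatest common divisor of the dimensions
of the spaces $V_i$.  If $\cG \to BG_\bV$ is a morphism of gerbes, then
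each representation of $G_\bV$ defines a bundle on $\cG$, which we denote
by the same symbol.  A bundle $E$ on $\cG$ is {\em admissible\/} if each
composition factor of $E$ is isomorphic to a composition factor of the
bundle $\End(V)$ on $\cG$.  Trivial bundles are admissible, and so are
subquotients and extensions of admissible bundles.  Since pullback is
exact, the pullback of an admissible bundle along any morphism of gerbes
is admissible.

A {\em tower\/} over $\bV$ is a sequence of morphisms
\begin{equation} \label{E:tower}
  \cG_m \to \cG_{m-1} \to \dots \to \cG_0 = BG_\bV \,,
\end{equation}
each of which is a unipotent step or an affine step with an admissible
bundle.  The gerbe $\cG_m$ is the {\em top\/} of the tower.

\begin{lemma} \label{L:refine}
  Every tower can be refined to a tower with the same top in which all
  affine steps have simple bundles.
\end{lemma}
\begin{proof}
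  Let $\cT \to \cG$ be a torsor under a non-zero admissible bundle $E$, and
  choose a subbundle $E' \subset E$ such that $E/E'$ is simple.  Then
  $\cT' = \cT/E'$ is a torsor over $\cG$ under $E/E'$, and $\cT$ is a
  torsor over $\cT'$ under the pullback of $E'$.  This factors
  $\cT_\eta \to \cG$ into two affine steps
  $\cT_\eta \to \cT'_\eta \to \cG$ with admissible bundles.  The lemma
  follows by induction on the rank of $E$.
\end{proof}


\section{Birational classification of towers} \label{S:class}

Let $L$ be a non-zero vector space.  We define three varieties with an
action of $\GL(L)$.  The variety $Y^0(L)$ is a point.  If $\dim L \geq 2$,
then $Y^1(L) \subset \fsl(L)$ is the open set of traceless endomorphisms
with distinct eigenvalues.  For $x \in Y^1(L)$ we have
\begin{equation} \label{E:split}
  \End(L) = C_x \oplus D_x \,,
\end{equation}
where $C_x$ is the centralizer of $x$ and $D_x = [x,\End(L)]$.  These
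subspaces form equivariant vector bundles $C$ and $D$ on $Y^1(L)$, and we
let $Y^2(L)$ be the total space of $D$.  The generic stabilizers of
$Y^0(L)$, $Y^1(L)$, and $Y^2(L)$ are $\GL(L)$, a maximal torus, and the
group of scalars.

A {\em standard gerbe\/} of type $\bV = (V_1,\dots,V_r)$ is the generic
gerbe of a stack $[X/G_\bV]$, where
\begin{equation} \label{E:standard}
  X = \A^a \times Y_1 \times \dots \times Y_r \,,
\end{equation}
the action on $\A^a$ is trivial, and each $Y_i$ is one of the varieties
$Y^0(V_i)$, $Y^1(V_i)$, $Y^2(V_i)$.  A standard gerbe comes with a
morphism to $BG_\bV$.  Its stabilizer is reductive and contains $\Gm^r$.

\begin{thm} \label{T:class}
  Let $\cG$ be the top of a tower over $\bV$.  Then there is a unipotent
  step from $\cG$ to a standard gerbe of some type $\bV'$ with
  $\gcd(\bV') = \gcd(\bV)$.
\end{thm}

We will apply this theorem in the following form.

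\begin{cor} \label{C:rational}
  Let $\cG$ be the top of a tower over $\bV$.  If $\gcd(\bV) = 1$ and the
  stabilizer of $\cG$ is $\Gm$, then $K(\cG)$ is a purely transcendental
  extension of $k$.
\end{cor}
\begin{proof}
  Let $\cG \to \cS$ be a unipotent step to a standard gerbe of type $\bV'$
  with $\gcd(\bV')=1$.  The stabilizer of $\cS$ is $\Gm$, so $\bV'$
  consists of a single vector space, which must have dimension one.  It
  follows that $K(\cG) = K(\cS) = k(\A^a)$ for some $a$.
\end{proof}

The proof of the theorem requires two lemmas.  The first of them lists
the simple admissible bundles on a standard gerbe.  The divisibility
argument in its proof is a version of the usual computation of the index
of a generic division algebra, cf.\ \cite{Me}.

\begin{lemma} \label{L:simple}
  Let $\cS$ be the standard gerbe given by {\rm(\ref{E:standard})}.  Every
  simple admissible bundle $F$ on $\cS$ is isomorphic to one of the
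  following:
  \begin{enumerate}
  \item the trivial line bundle;
  \item $\fsl(V_i)$, where $Y_i = Y^0(V_i)$ and $\dim V_i \geq 2$;
  \item the pullback of the bundle $D$ on $Y_i$, where $Y_i = Y^1(V_i)$;
  \item $\Hom(V_i,V_j)$, where $i \neq j$.
  \end{enumerate}
  In the first three cases, $\cS(F)$ is a standard gerbe of type $\bV$.
\end{lemma}
\begin{proof}
  We have $\End(V) = \bigoplus_{i,j} \Hom(V_i,V_j)$.  If $Y_i = Y^0(V_i)$,
  then $\End(V_i) = \cO \oplus \fsl(V_i)$.  If $Y_i = Y^1(V_i)$, then
  $\End(V_i) = C \oplus D$, and $C$ is trivial because the stabilizer acts
  trivially on it.  If $Y_i = Y^2(V_i)$, then $\End(V_i)$ is trivial for
  the same reason.  Thus $\End(V)$ is a direct sum of bundles from the
  list, and we must show that these bundles are simple.  This is clear for
  (1) and (2), which give irreducible representations of the stabilizer.

  Consider case (3), and let $x \in \End(V_i) \otimes k(X)$ be the $i$-th
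  component of the generic point of $X$.  A subbundle of $D$ gives a
  $k(X)$-subspace of $D_x$ that is stable under the centralizer of $x$ in
  $\GL(V_i)$, and hence under the operator $[x,-]$.  The characteristic
  polynomial of the generic traceless matrix has the full symmetric group
  as its Galois group.  This remains true over $k(X)$, which is purely
  transcendental over $k(Y_i)$.  If $\lambda_1,\lambda_2,\dots$ are the
  eigenvalues of $x$, then the eigenvalues $\lambda_p - \lambda_q$,
  $p \neq q$, of $[x,-]$ on $D_x$ are therefore distinct and form one
  Galois orbit.  It follows that the only stable subspaces are $0$ and
  $D_x$.

  In case (4), let $F' \subset \Hom(V_i,V_j)$ be a subbundle of rank
  $\rho$.  Consider the representation
  $R = \A^a \times \prod_l \End(V_l)^2$ of $G_\bV$, on which the center
  acts trivially.  There is a dominant equivariant rational map
  $R \dashrightarrow X$.  In fact, a general pair $(x,z) \in \End(V_l)^2$
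  gives the point $(x_0,[x_0,z])$ of $Y^2(V_l)$, where $x_0$ is the
  traceless part of $x$, and $Y^2(V_l)$ maps onto $Y^1(V_l)$.  The
  pullback of $F'$ is a $G_\bV$-stable subspace of
  $\Hom(V_i,V_j) \otimes k(R)$.  Its intersection $J$ with
  $\Hom(V_i,V_j) \otimes k[R]$ is a finitely generated equivariant
  $k[R]$-module of rank $\rho$.  Since $J$ has a finite free resolution,
  we have
  \[ \rho = \sum_{p \geq 0} (-1)^p \dim \Tor_p^{k[R]}(J,k) \,, \]
  where $k$ is the residue field at the origin of $R$.

  These $\Tor$ groups are the homology groups of the Koszul complex
  $J \otimes \bigwedge^\bullet R^*$.  They are therefore representations
  of $\GL(V_i) \times \GL(V_j)$ on which the scalars of the two factors
  act with weights $-1$ and $1$.  Such a representation is a direct sum of
  tensor products of representations of the two factors.  Now, if the
  scalars of $\GL(h)$ act with weight $\pm 1$ on a representation of
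  dimension $n$, then $h$ divides $n$, because the determinant of the
  representation is a power of the determinant character.  We deduce that
  $\dim(V_i) \dim(V_j)$ divides $\rho$, so $F'$ is zero or all of
  $\Hom(V_i,V_j)$.

  For the last statement, notice that passing to $\cS(F)$ replaces $a$ by
  $a+1$ in case (1), $Y^0(V_i)$ by $Y^1(V_i)$ in case (2), and $Y^1(V_i)$
  by $Y^2(V_i)$ in case (3).
\end{proof}

The second lemma handles case (4).  It performs one step of the Euclidean
algorithm on the dimensions of $V_i$ and $V_j$.

\begin{lemma} \label{L:edge}
  Let $\cS$ be a standard gerbe of type $\bV$, and let $F = \Hom(V_i,V_j)$
  with $i \neq j$.  Then $\cS(F)$ is the top of a tower over a list $\bV'$
  such that $\dim V' < \dim V$ and $\gcd(\bV') = \gcd(\bV)$.  Moreover, on
  any gerbe over $\cS(F)$, a bundle that is admissible for $\bV$ is also
  admissible for $\bV'$.
\end{lemma}
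\begin{proof}
  Choose a linear map $f : V_i \to V_j$ of maximal rank, and let
  $H \subset G_\bV$ be its stabilizer.  If $f$ is injective, let $\bV'$ be
  obtained from $\bV$ by replacing $V_j$ with $\Coker(f)$, which is omitted
  if it is zero.  Otherwise replace $V_i$ with $\Ker(f)$.  In both cases
  the total dimension decreases and the greatest common divisor is
  unchanged.  The natural homomorphism $H \to G_{\bV'}$ is surjective with
  unipotent kernel, so $BH \to BG_{\bV'}$ is a unipotent step.

  The $H$-module $V$ has a filtration whose quotients are members of
  $\bV'$.  Hence the $H$-module $\End(V)$ has a filtration whose quotients
  are direct summands of $\End(V')$.  By the Jordan--H\"older theorem,
  admissibility for $\bV$ implies admissibility for $\bV'$ on every gerbe
  over $BH$.

  Let $X$ be as in (\ref{E:standard}).  Then $\cS(F)$ is the generic gerbe
  of $[(X \times \Hom(V_i,V_j))/G_\bV]$.  Since the orbit of $f$ is open in
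  $\Hom(V_i,V_j)$, this stack contains $[X/H]$ as a dense open substack.
  In particular, the morphism $\cS(F) \to BG_\bV$ factors through $BH$.
  By the construction of $X$, the morphism $\cS(F) = [X/H]_\eta \to BH$ is
  a composition of affine steps whose bundles are trivial or of the form
  $\fsl(V_l)$ or $D \subset \End(V_l)$.  These bundles are admissible for
  $\bV$, and therefore for $\bV'$.  Together with $BH \to BG_{\bV'}$, the
  steps form a tower over $\bV'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:class}]
  We use induction on $\dim V$.  Let $\cG = \cG_m$ be the top of the tower
  (\ref{E:tower}).  By Lemma~\ref{L:refine} we may assume that all affine
  steps have simple bundles.  Let $t$ be the largest index for which there
  is a unipotent step $u : \cG_t \to \cS$ over $BG_\bV$, with $\cS$ a
  standard gerbe of type $\bV$.  Such an index exists because $\cG_0$ is
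  standard.  If $t = m$ there is nothing more to prove, so assume that
  $t < m$.

  The composition $\cG_{t+1} \to \cG_t \to \cS$ is not a unipotent step, by
  the choice of $t$.  Therefore $\cG_{t+1} \to \cG_t$ is an affine step with
  a simple admissible bundle.  Lemma~\ref{L:unip}(a) shows that $u^*$ takes
  a composition series of $\End(V)$ on $\cS$ to a composition series on
  $\cG_t$, so this bundle is isomorphic to $u^*F$ for a simple admissible
  bundle $F$ on $\cS$.  Proposition~\ref{P:dichotomy} now gives a unipotent
  step $\cG_{t+1} \to \cS(F)$ over $\cS$.  Using the choice of $t$ again,
  we see that the first three cases of Lemma~\ref{L:simple} are
  impossible.  Thus $F \cong \Hom(V_i,V_j)$ with $i \neq j$.

  Let $\cS(F) \to \dots \to BG_{\bV'}$ be the tower of Lemma~\ref{L:edge}.
  By the last statement of that lemma, the sequence
  \[ \cG_m \to \dots \to \cG_{t+1} \to \cS(F) \to \dots \to BG_{\bV'} \]
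  is a tower over $\bV'$.  Since $\dim V' < \dim V$ and
  $\gcd(\bV') = \gcd(\bV)$, the theorem follows from the induction
  hypothesis.
\end{proof}

\begin{remark}
  The stack of representations of a quiver with a fixed dimension vector
  gives a tower that consists of a single affine step.  In this case
  Corollary~\ref{C:rational} is Schofield's theorem that the moduli space
  of a Schur root with coprime coordinates is rational \cite{S01}.  The
  towers in the next section involve a parabolic group, as well as a
  bundle that is not induced from a representation of this group.
\end{remark}


\section{Quiver flag varieties} \label{S:flags}

\subsection{Definitions}

Let $Q$ be a finite quiver.  A representation $M$ of $Q$ consists of a
finite dimensional $k$-vector space $M_i$ for each vertex $i$ and a linear
map $M_\alpha : M_i \to M_j$ for each arrow $\alpha : i \to j$.  For two
representations $N$ and $M$, the linear map
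\begin{equation} \label{E:delta}
  \delta : \bigoplus_i \Hom(N_i,M_i) \to
  \bigoplus_{\alpha : i \to j} \Hom(N_i,M_j) \ , \ \ \
  \delta(\phi)_\alpha = M_\alpha \phi_i - \phi_j N_\alpha
\end{equation}
has kernel $\Hom(N,M)$ and cokernel $\Ext^1(N,M)$ \cite{Ri}.  The functor
$\Ext^1$ is right exact in each variable and commutes with extension of
scalars.  The number $\dim \Hom(N,M) - \dim \Ext^1(N,M)$ depends only on
the dimension vectors $e$ and $d$ of $N$ and $M$, and is denoted by
$\langle e,d \rangle$.  We let $\Rep(d)$ be the affine space of
representations on the vector spaces $k^{d_i}$.  The isomorphism class of
$M$ is an orbit of codimension $\dim \Ext^1(M,M)$ in $\Rep(d)$, so $M$ is
rigid if and only if this orbit is open.

Given a sequence $\be = (e^1 \leq \dots \leq e^\ell)$ of dimension vectors,
the {\em quiver flag variety\/} $\Fl_\be(M)$ is the projective scheme that
parametrizes chains of subrepresentations
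\[ N^1 \subset N^2 \subset \dots \subset N^\ell \subset M \]
such that $N^s$ has dimension vector $e^s$.  When $\be = (e)$ has length
one, this is the quiver Grassmannian $\Gr_e(M)$.

\subsection{Rationality}

We can now state the main theorem.

\begin{thm} \label{T:main}
  Let $M$ be a rigid representation of a quiver over a field $k$ of
  characteristic zero.  Then every non-empty quiver flag variety
  $\Fl_\be(M)$ is rational over $k$.  In particular, this holds for every
  non-empty quiver Grassmannian $\Gr_e(M)$.
\end{thm}

It is a special case of a statement about arbitrary representations.  Let
$\Fl^\circ_\be(M) \subset \Fl_\be(M)$ be the set of flags for which
$\Ext^1(N^\ell,M) = 0$.  This is an open subscheme, since it is defined by
the surjectivity of (\ref{E:delta}).

\begin{prop} \label{P:open}
  Let $M$ be any representation of $Q$.  If $\Fl^\circ_\be(M)$ is not
  empty, then it is smooth, geometrically irreducible, and rational over
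  $k$.
\end{prop}
\begin{proof}
  For each vertex $i$, fix a vector space $N_i$ and a flag
  $0 = N_i^0 \subset N_i^1 \subset \dots \subset N_i^\ell = N_i$ with
  $\dim N_i^s = e_i^s$.  Let $P \subset \prod_i \GL(N_i)$ be the stabilizer
  of these flags, and let
  \[ W = \{ (x_\alpha) \in {\textstyle\bigoplus_{\alpha : i \to j}}
     \Hom(N_i,N_j) \mid x_\alpha(N_i^s) \subset N_j^s
     \text{ for all $\alpha$ and $s$} \} \,.
  \]
  Each point $x \in W$ defines a representation $N_x$ with a flag of
  subrepresentations.  Let $W^\circ \subset W$ be the open subset where
  $\Ext^1(N_x,M) = 0$.  Over $W^\circ$ the map (\ref{E:delta}) is a
  surjection of vector bundles, so its kernel
  \[ Z = \{ (x,\phi) \mid x \in W^\circ \text{ and }
     \phi \in \Hom(N_x,M) \}
  \]
  is a $P$-equivariant vector bundle over $W^\circ$.  Let
  $Z^\circ \subset Z$ be the open subset where all the maps $\phi_i$ are
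  injective.

  A point of $Z^\circ$ with values in any $k$-scheme is the same as a point
  of $\Fl^\circ_\be(M)$ together with an isomorphism, for each vertex $i$,
  from the fixed flag $N_i^\bullet$ to the tautological flag in $M_i$.
  Therefore $Z^\circ \to \Fl^\circ_\be(M)$ is a $P$-torsor.  In particular,
  $Z^\circ$ and $W^\circ$ are not empty.  Since $Z^\circ$ is smooth and
  geometrically irreducible, so is $\Fl^\circ_\be(M)$.

  Let $G = P \times \Gm$ act on $Z$ by
  $(p,t).(x,\phi) = (p x p^{-1}, t\,\phi\, p^{-1})$.  The stabilizer of each
  point of $Z^\circ$ is the subgroup $\{(t \cdot 1, t)\} \cong \Gm$, and $G$
  is the product of $P$ and this subgroup.  Thus $\cG = [Z/G]_\eta$ has
  stabilizer $\Gm$, and $K(\cG) = k(Z)^P$ is the function field of
  $\Fl^\circ_\be(M)$.

  Let $\bV$ be the list that consists of the non-zero spaces
  $N_i^s/N_i^{s-1}$ and one additional space $V_0 = k$, with $\GL(V_0)$
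  identified with the second factor of $G$.  Then $\gcd(\bV) = 1$.  We
  claim that
  \[ \cG \to [W/G]_\eta \to BG \to BG_\bV \]
  is a tower over $\bV$.  The last arrow is a unipotent step, because
  $G \to G_\bV$ is the quotient by the unipotent radical of $P$.  The
  middle arrow is an affine step with bundle $W$.  This bundle is contained
  in $\bigoplus_{\alpha : i \to j} \Hom(N_i,N_j)$, which has a $G$-stable
  filtration whose quotients are direct summands of $\End(V)$, so it is
  admissible.  The first arrow is an affine step whose bundle is the
  restriction of $Z$.  It is a subbundle of $\bigoplus_i \Hom(N_i,M_i)$,
  which has a $G$-stable filtration with quotients of the form
  $\Hom(N_i^s/N_i^{s-1},V_0)$, so it is admissible as well.  This proves
  the claim, and Corollary~\ref{C:rational} shows that $K(\cG)$ is purely
  transcendental over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
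  For any subrepresentation $N$ of $M$, defined over any extension of $k$,
  the restriction map $\Ext^1(M,M) \to \Ext^1(N,M)$ is surjective.  When
  $M$ is rigid we therefore have $\Fl_\be(M) = \Fl^\circ_\be(M)$, and
  Proposition~\ref{P:open} applies.
\end{proof}

\begin{remark} \label{R:stable}
  The description of a quiver Grassmannian as a quotient of a variety of
  injective homomorphisms is standard, see \cite{CR}.  The torsor
  $Z^\circ \to \Fl^\circ_\be(M)$ is locally trivial in the Zariski topology,
  and both $Z^\circ$ and $P$ are rational.  This description by itself
  therefore gives stable rationality.  Theorem~\ref{T:class} is needed to
  cancel the factor $P$.
\end{remark}


\section{Applications} \label{S:appl}

In this section we assume that $k$ is algebraically closed.

\subsection{Intersections of Schubert varieties}

Let $X$ be the variety of partial flags
$A_1 \subset \dots \subset A_\ell \subset k^n$ with $\dim A_s = m_s$.  Let
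$F = (F_1 \subset \dots \subset F_c \subset k^n)$ be a partial flag of any
type.  The orbits in $X$ of the stabilizer of $F$ are obtained by
prescribing the numbers $\dim(A_s \cap F_b)$.  Their closures are the {\em
Schubert varieties relative to $F$}.

We say that a tuple $(F^1,\dots,F^p)$ of partial flags is {\em rigid\/} if
its $\GL(n)$-orbit is open in the product of the corresponding flag
varieties.  Examples include two general complete flags, $n+1$ general
points of $\mathbb P^{n-1}$, and the general points of the triple flag
varieties of finite type classified in \cite{MWZ}.

\begin{cor} \label{C:schubert}
  Let $(F^1,\dots,F^p)$ be a rigid tuple of flags, and let
  $\Omega_j \subset X$ be a Schubert variety relative to $F^j$ for each
  $j$.  Then $\Omega_1 \cap \dots \cap \Omega_p$ is irreducible and
  rational, unless it is empty.
\end{cor}
\begin{proof}
  Let $\Omega_j^\circ \subset \Omega_j$ be the open orbit.  Kleiman's
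  transversality theorem \cite[Thm.~2]{Kl} shows that, for a general tuple
  of flags, every intersection of orbits of the $p$ stabilizers is empty or
  has the expected dimension.  This condition is invariant under $\GL(n)$,
  so it holds for a rigid tuple.  Each component of $\bigcap \Omega_j$ has
  at least the expected dimension, and it follows that
  $\bigcap \Omega_j^\circ$ is dense in $\bigcap \Omega_j$.

  Let $Q$ be the quiver with a central vertex $0$ and an arm
  $(j,1) \to (j,2) \to \dots \to 0$ for each flag $F^j$.  Define a
  representation $M$ by $M_0 = k^n$ and $M_{(j,b)} = F^j_b$, with the
  inclusions as maps.  The representations of the same dimension vector $d$
  in which all maps are injective form an open subset of $\Rep(d)$.  This
  subset maps to the product of flag varieties, and the orbit of $M$ is the
  inverse image of the orbit of $(F^1,\dots,F^p)$.  Therefore $M$ is rigid.

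  Set $e^s_0 = m_s$, and let $e^s_{(j,b)}$ be the value of
  $\dim(A_s \cap F^j_b)$ on $\Omega_j^\circ$.  A point of $\Fl_\be(M)$ gives
  a flag $A_s = N^s_0$ in $X$ together with subspaces
  $N^s_{(j,b)} \subset A_s \cap F^j_b$.  The open subset of $\Fl_\be(M)$
  where all of these inclusions are equalities maps bijectively onto
  $\bigcap \Omega_j^\circ$.  If this subset is not empty, then it is
  irreducible and rational by Theorem~\ref{T:main}.  The corollary follows
  because a bijective morphism of irreducible varieties is birational in
  characteristic zero.
\end{proof}

\subsection{Representations with one parameter}

For Grassmannians, Proposition~\ref{P:open} also applies to some
representations that are not rigid.

\begin{cor} \label{C:oneparam}
  Assume that a general representation $M \in \Rep(d)$ satisfies
  $\dim \Ext^1(M,M) = 1$.  Then, for general $M$, every non-empty quiver
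  Grassmannian $\Gr_e(M)$ is irreducible and rational.
\end{cor}
\begin{proof}
  Let $I$ be the variety of pairs $(M,N)$ with $M \in \Rep(d)$ and
  $N \in \Gr_e(M)$.  It is a vector bundle over a product of ordinary
  Grassmannians, its dimension is $\dim \Rep(d) + \langle e,d-e \rangle$,
  and the tangent space of $\Gr_e(M)$ at $N$ is $\Hom(N,M/N)$
  \cite[\S 3]{S92}.  We may assume that $I \to \Rep(d)$ is dominant.  At a
  general point $(M,N)$ of $I$ this map is smooth, so
  $\dim \Hom(N,M/N) = \langle e,d-e \rangle$ and $\Ext^1(N,M/N) = 0$.

  By right exactness, $\Ext^1(N,M/N)$ is the quotient of $\Ext^1(M,M)$ by
  the sum of the kernels of the two surjections
  \[ \Ext^1(M,M) \to \Ext^1(N,M) \ \ \text{ and } \ \
     \Ext^1(M,M) \to \Ext^1(M,M/N) \,.
  \]
  Since $\Ext^1(M,M)$ has dimension one, one of these kernels is the whole
  space.  Thus at least one of the conditions $\Ext^1(N,M) = 0$ and
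  $\Ext^1(M,M/N) = 0$ defines a dense open subset of $I$.  This subset meets
  a general fiber $\Gr_e(M)$ in a dense subset.  In the first case the
  result follows from Proposition~\ref{P:open}.  In the second case we apply
  this proposition to the dual representation $M^*$ of the opposite quiver,
  using the isomorphism $\Gr_e(M) \cong \Gr_{d-e}(M^*)$ given by
  $N \mapsto (M/N)^*$.
\end{proof}

\begin{example}
  Corollary~\ref{C:oneparam} does not extend to two parameters.  A general
  representation $M$ of dimension vector $(2,2)$ of the Kronecker quiver has
  $\dim \Ext^1(M,M) = 2$, and $\Gr_{(1,1)}(M)$ consists of two points.  With
  more parameters, rationality can fail for irreducible Grassmannians as
  well.  If $M$ is given by three general linear maps
  $A,B,C : k^3 \to k^3$, then $\Gr_{(1,2)}(M)$ is the smooth plane cubic
  defined by $\det(Av,Bv,Cv) = 0$.
\end{example}


\end{document}
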